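\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Mult}{Mult}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Embedding dimension and the isomorphism problem]{Embedding dimension and the isomorphism problem for Nevanlinna-Pick spaces}
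\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many variables of the Drury-Arveson space are needed to realize the multiplier algebra of a standard weighted Dirichlet space up to algebraic isomorphism. For the kernel $(1-z\ol w)^{-\alpha}$ with $0<\alpha<1$, there is a realization in $N$ variables if and only if $N(2\alpha-1)>1$. On homogeneous varieties of dimension at least two, the Drury-Arveson space is, up to equivalence of norms, the only unitarily invariant complete Nevanlinna-Pick space with a realization in finitely many variables. Our construction also yields discs in the unit ball of $\bC^2$ which are all multiplier biholomorphic, but for which isomorphism of the multiplier algebras is a universal $K_\sigma$ equivalence relation. This gives a negative answer to the question of whether multiplier biholomorphism classifies the algebras of irreducible varieties in finite dimensions. It also rules out any Borel classification by orbits of a Polish group.
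\end{abstract}

\maketitle

\section{Introduction}

Let $\cM_N$ be the multiplier algebra of the Drury-Arveson space $H^2_N$ on the unit ball $\bB_N$, and let $\cM_V$ be its restriction to a variety $V\subset\bB_N$. If $N=\infty$ is allowed, then the multiplier algebra of every separable irreducible complete Nevanlinna-Pick space is of this form \cite{AM00}. The isomorphism problem asks how the algebra $\cM_V$ is related to the geometry of $V$; see the survey \cite{SS16}.

For irreducible varieties in a finite dimensional ball, Davidson, Ramsey and Shalit \cite{DRS15} showed that an isomorphism between $\cM_V$ and $\cM_W$ gives rise to a \emph{multiplier biholomorphism}. This is a bijection $F:V\to W$ such that the coordinates of $F$ belong to $\cM_V$ and those of $F^{-1}$ belong to $\cM_W$. The converse holds for homogeneous varieties \cite{DRS11,H12} and for finite Riemann surfaces which are smoothly embedded up to the boundary \cite{APV03,ARS08,KMS13}. It fails for sequences and for discs in $\bB_\infty$ \cite{DHS15}. Whether it holds for irreducible varieties in finite dimensions is left open in \cite[Section 1.3]{SS16}; see also \cite[Section 1.1]{Mir24}.

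The extent of the failure in $\bB_\infty$ became apparent through Hartz's classification \cite{H17} of the multiplier algebras of unitarily invariant spaces. Hartz and Lupini \cite{HL18} deduced from it that the algebras $\cM_V$ with $V\subset\bB_\infty$ cannot be classified by countable structures. These results did not bear on finite dimensional balls, because the spaces in question have no isometric realization in finitely many variables \cite[Corollary 11.9]{H17}. Much less is known about realizations up to isomorphism. Refining an argument of Rochberg \cite{Roc17}, Hartz \cite{H21} showed that the Dirichlet space has none, which answered a question from \cite[Section 7.5]{SS16}. Mironov \cite{Mir24} showed that the weighted Dirichlet spaces do not arise from discs which are $C^2$ up to the boundary, and left the case of rough discs open.

In this article, we compute the number of variables that is needed. Let $\cD_\alpha$ be the space on the unit disc with norm $\|g\|^2=\sum_n(n+1)^{1-\alpha}|\widehat g(n)|^2$, so that $\cD_1$ is the Hardy space and $\cD_0$ is the Dirichlet space. We show in Theorem \ref{thm:formula} that for $\alpha<1$,
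\[
\Mult(\cD_\alpha)\cong\cM_V\text{ for some variety }V\subset\bB_N
\quad\Longleftrightarrow\quad \alpha>\frac12+\frac1{2N}.
\]
The existence of such realizations is special to dimension one. On a homogeneous variety of higher dimension, the Drury-Arveson space is the only unitarily invariant complete Nevanlinna-Pick space which has one (Theorem \ref{thm:higher}).

Our construction works for many irregular weights as well, and it transfers a large part of the classification of \cite{H17} to $\bB_2$. We obtain discs in $\bB_2$, bounded by Jordan curves, any two of which are multiplier biholomorphic via a map that is bi-Lipschitz in the pseudohyperbolic metric. Nevertheless, every $K_\sigma$ equivalence relation is Borel reducible to isomorphism of their multiplier algebras (Theorem \ref{thm:wild} and Corollary \ref{cor:wild}). Thus the converse of the theorem of Davidson, Ramsey and Shalit fails in the smallest possible dimension, and the theorem of Hartz and Lupini holds in $\bB_2$ in a stronger form.

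Section \ref{sec:prelim} fixes notation and lists the results that we quote.

In Section \ref{sec:boundary}, we use a theorem of Bourgain and Tzafriri to find the rate at which an embedded disc must approach the sphere. This settles all the cases above in which no finite $N$ suffices. Counting arguments for separated sets were used for a related purpose in \cite{Roc17,H21}; we count interpolating sets instead.

In Section \ref{sec:defining}, we obtain the sharp lower bound for $N$ by applying Jensen's inequality to a Jacobian of defining functions. The argument is modelled on the adjunction formula.

In Section \ref{sec:lacunary}, we construct the discs from lacunary series. The idea of superposing rapid oscillations on widely separated scales is the one behind Assouad's embedding theorem for snowflaked metric spaces \cite{Ass83}.

In Sections \ref{sec:extension} and \ref{sec:restriction}, we determine the restriction of $H^2_N$ to these discs. The main step is the construction of an approximate extension operator.

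Section \ref{sec:results} contains the main results.

\section{Preliminaries}\label{sec:prelim}

From now on, $d$ and $N$ are finite. Background on Nevanlinna-Pick spaces can be found in \cite{AM02}. The kernel of $H^2_N$ is $k_N(w,w')=(1-\la w,w'\ra)^{-1}$, and a \emph{variety} is the common zero set of a subset of $H^2_N$. Automorphisms of $\bB_N$ preserve $H^2_N$ and $\cM_N$. If $f$ maps a set into $\bB_N$, then $H^2_N\circ f$, with the quotient norm, is the space with kernel $k_N(f(z),f(z'))$. By the Pick property, its multiplier algebra is $\cM_N\circ f$, again with the quotient norm. Equalities between function spaces are meant as sets; the norms are then equivalent. The circle $\bT$ carries normalized arc length.

As in \cite{H17}, a \emph{unitarily invariant complete NP-space} is a space $\cH$ on $\bB_d$ with kernel $K(z,w)=\sum_n a_n\la z,w\ra^n$, where $a_0=1$, $a_1>0$, the series $\sum_n a_nt^n$ has radius of convergence $1$, and
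\begin{equation}\label{eq:renewal}
1-\frac1{\sum_{n\ge0} a_nt^n}=\sum_{n\ge1}c_nt^n\quad\text{with }c_n\ge0.
\end{equation}
Then $\sum_n c_n\le1$ and $0<a_n\le1$. If $\sum_n a_n<\infty$, the elements of $\cH$ extend continuously to the closed ball. The letter $I$ denotes a radical homogeneous ideal of polynomials whose zero set $V(I)\subset\bC^d$ has positive dimension, and $\cH_I$ is the restriction of $\cH$ to $V(I)\cap\bB_d$.

For a positive sequence $\ba=(a_n)$, let $\cH(\ba)$ be the space on $\bD$ with norm $\|g\|^2=\sum_n|\widehat g(n)|^2/a_n$. Let $A(\cH(\ba))$ be the closure of the polynomials in its multiplier algebra. We use the following facts from \cite{H17}. In (H2) and (H5), $\cH(\ba)$ is assumed to be a unitarily invariant complete NP-space.

\begin{enumerate}[label=(H\arabic*)]
\item If $\ba$ is log-convex, $a_0=1$ and $a_n/a_{n+1}\to1$, then $\cH(\ba)$ is a unitarily invariant complete NP-space. Two such sequences give isomorphic multiplier algebras if and only if $a_n\asymp a_n'$ (Corollary 11.7).
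\item The multiplier norm of $z^n$ is $a_n^{-1/2}$, and the maximal ideal space of $A(\cH(\ba))$ is $\ol\bD$ (Proposition 6.4 and Lemma 8.1).
\item For $0<\alpha\le1$, the space $\cD_\alpha$ equals the space with kernel $(1-z\ol w)^{-\alpha}$, and the automorphisms of $\bD$ form a bounded subset of $\Mult(\cD_\alpha)$ (Example 7.2 and Corollary 4.4).
\item A character on $\cM_N$ which maps the tuple of coordinate functions to a point of $\bB_N$ is evaluation at that point. Every sequence in $\bB_N$ which tends to the sphere has a subsequence that is interpolating for $\cM_N$ (Proposition 8.5 and Lemma 8.2).
\item If $\sum_n a_n=\infty$ and $H^2_N\circ f=\cH(\ba)$, then $f(\bD)$ is a variety. Indeed, we may assume that $f(0)=0$. Then Lemma 5.3 and Proposition 5.6 apply, since algebraic consistency is not affected by an equivalent renorming.
\end{enumerate}

We also require the following selection principle, which goes back to \cite{BT87}. For complex scalars, it can be obtained by applying Corollary 1.5 and then Theorem 6.1 of \cite{MSS15}.

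\begin{thm}[Bourgain-Tzafriri]\label{thm:BT}
There is a constant $c>0$ with the following property. If $v_1,\ldots,v_M$ are unit vectors in a Hilbert space and $\sum_j|\la x,v_j\ra|^2\le B\|x\|^2$ for all $x$, then there are at least $cM/B$ of these vectors whose Gram matrix has spectrum in $[\frac12,\frac32]$.
\end{thm}

We call $f:V(I)\cap\bB_d\to\bB_N$ a \emph{weak embedding} for $\cH_I$ if $f(0)=0$ and $\cM_N\circ f=\Mult(\cH_I)$. In this case, $G\mapsto G\circ f$ is bounded and open, by the closed graph theorem and the open mapping theorem. By the Pick property, the slice $z\mapsto f(z\zeta)$ is a weak embedding for $\cH(\ba)$ whenever $\zeta\in V(I)$ is a unit vector.

\begin{lem}\label{lem:weak}
Let $\cH$ be a unitarily invariant complete NP-space. The following are equivalent:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\Mult(\cH_I)$ is algebraically isomorphic to $\cM_V$ for a variety $V\subset\bB_N$.
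\item There is a weak embedding for $\cH_I$ with values in $\bB_N$.
\end{enumerate}
In this case, $\sum_n a_n=\infty$.
\end{lem}

\begin{proof}
(i) $\Rightarrow$ (ii) Let $\Phi:\cM_V\to\Mult(\cH_I)$ be an isomorphism and let $f=(\Phi(w_1),\ldots,\Phi(w_N))$. Since $G\mapsto\Phi(G|_V)(z)$ is a character on $\cM_N$, we have $|f(z)|\le1$. The map $f$ is not constant, because $V$ is not a point. The maximum principle on discs through the origin therefore gives $|f|<1$, so $\Phi(G|_V)=G\circ f$ by (H4). After composing with an automorphism of $\bB_N$, we have $f(0)=0$.

(ii) $\Rightarrow$ (i) Let $V$ be the smallest variety containing the range of $f$. Then $G\circ f=0$ if and only if $G|_V=0$.

For the last assertion, we pass to a slice and let $V$ be the smallest variety containing $f(\bD)$. Suppose that $\sum_n a_n<\infty$. Then all functions in $\cM_N\circ f$ are continuous on $\ol\bD$, so $f(1)\in\bB_N$ by the second part of (H4). Hence $f(1)\in V$. Choose $G\in\cM_N$ with $G\circ f=z$. Points of $V$ give characters on $\Mult(\cH(\ba))$, so $|G|\le1$ on $V$ by (H2). Since $G(f(1))=1$, the maximum principle for analytic sets shows that $G$ is constant on the connected component of $V$ containing $f(\bD)$. This contradicts $G\circ f=z$.
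\end{proof}

\section{Boundary behaviour of weak embeddings}\label{sec:boundary}

For a weak embedding $f$, we write $\rho=1-|f|^2$. An isometric embedding satisfies $\rho(z)=1/K(z,z)$. We show that this remains true on average.

\begin{lem}\label{lem:growth}
Let $f:\bD\to\bB_N$ be a weak embedding for a unitarily invariant complete NP-space $\cH(\ba)$ with kernel $K$. Then for $0<r<1$,
\[
\frac1{K(r,r)}\lesssim\exp\int_\bT\log\rho(r\omega)\,d\omega\le\int_\bT\rho(r\omega)\,d\omega\lesssim\frac1{K(r,r)}.
\]
\end{lem}

\begin{proof}
By (H2), there is a bounded sequence $(G_n)$ in $\cM_N$ with $G_n\circ f=\sqrt{a_n}z^n$. The function $F_\omega=\sum_n\sqrt{a_n}(r\ol\omega)^nG_n$ takes the value $K(r,r)$ at $f(r\omega)$. Hence
\[
K(r,r)^2\int_\bT\rho(r\omega)\,d\omega\le\int_\bT\|F_\omega\|^2_{H^2_N}\,d\omega=\sum_na_nr^{2n}\|G_n\|_{H^2_N}^2\lesssim K(r,r),
\]
which is the last inequality. The middle one is Jensen's inequality.

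To prove the first one, note that $L(z,w)=(1-\la f(z),f(w)\ra)/(1-z\ol w)$ is a positive kernel with $L(\cdot,0)=1$. Thus $L-1$ is positive, and the Schur product theorem shows that $H^2_N\circ f$ is contractively contained in $H^2$. Consequently,
\[
\sum_{\omega^M=1}|G(f(r\omega))|^2\le\frac{M}{1-r^{2M}}\|G\|^2\qquad(G\in H^2_N).
\]
Let $t>0$ and $E=\{\omega\in\bT:t<\rho(r\omega)<3t\}$. For large $M$, the open set $E$ contains at least $M|E|/2$ of the $M$-th roots of unity. The normalized kernels of $H^2_N$ at the corresponding points $f(r\omega)$ satisfy the hypothesis of Theorem \ref{thm:BT} with $B=6tM$. We obtain a set $S\subset r\bT$ with $|S|\gtrsim|E|/t$ such that the Gram matrix of the normalized kernels at the points of $f(S)$ has spectrum in $[\frac12,\frac32]$.

By the Pick property, every $\varepsilon:S\to\{\pm1\}$ is of the form $G\circ f|_S$ with $\|G\|_{\cM_N}\le\sqrt3$. In particular, $\|\varepsilon\|_{\cH(\ba)|_S}\lesssim1$. Averaging over the signs gives
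\[
\frac{|S|}{K(r,r)}\le\sum_{z\in S}\|1_{\{z\}}\|^2_{\cH(\ba)|_S}\lesssim1.
\]
Thus $|E|\lesssim tK(r,r)$. Summing a geometric series, we find a constant $C$ such that $|\{\omega:CK(r,r)\rho(r\omega)<t\}|\le t$ for all $t>0$. The logarithm of $CK(r,r)\rho(r\omega)$ therefore has mean at least $-1$.
\end{proof}

The coordinates of $f$ belong to the Hilbert space. This may force $f$ to approach the sphere faster than the lemma permits.

\begin{prop}\label{prop:infinite}
\leavevmode
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $\alpha\le\frac12$, then $\cD_\alpha$ has no weak embedding.
\item Let $\cH$ be a unitarily invariant complete NP-space and let $\dim V(I)\ge2$. If $\cH_I$ has a weak embedding, then $\cH=H^2_d$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f=\sum_nf_n$ be the homogeneous expansion of a weak embedding, and let $\zeta\in V(I)$ be a unit vector, where $\zeta=1$ in (a). By Lemma \ref{lem:weak}, $\sum_n a_n=\infty$. Hence Lemma \ref{lem:growth} shows first that $\sum_n|f_n(\zeta)|^2=1$, and then that
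\begin{equation}\label{eq:slice}
\sum_n|f_n(\zeta)|^2(1-r^{2n})\gtrsim\Big(\sum_na_nr^{2n}\Big)^{-1}.
\end{equation}

(a) Since $\sum_n\sqrt n|f_n(1)|^2<\infty$, the left-hand side of \eqref{eq:slice} is $o(\sqrt{1-r})$ by dominated convergence. The right-hand side is $\gtrsim\sqrt{1-r}$, a contradiction.

(b) The projective variety of $I$ has positive dimension. A small disc through one of its smooth points gives a continuous family of unit vectors $\zeta(x)\in V(I)$, $x\in\bD$, with $1-|\la\zeta(x),\zeta(x')\ra|\ge c|x-x'|^2$. The degree $n$ part of $\cH_I$ has kernel $a_n\la z,w\ra^n$, whose modulus at $(\zeta(x),\zeta(x'))$ is at most $e^{-cn|x-x'|^2}$. By the Schur test,
\[
n\int_\bD|f_n(\zeta(x))|^2\,dA(x)\lesssim\|f_n\|^2_{\cH_I\otimes\bC^N}.
\]
Hence $\sum_nn|f_n(\zeta)|^2<\infty$ for some $\zeta$. With $c_n$ as in \eqref{eq:renewal}, we have $\sum_n c_n=1$, and \eqref{eq:slice} gives $\sum_nc_n(1-r^{2n})\lesssim1-r$. Thus $\sum_nnc_n<\infty$. Since $c_1>0$, the Erd\H{o}s-Feller-Pollard theorem \cite[Chapter XIII]{Fel68} shows, as in \cite[Corollary 11.9]{H17}, that $a_n\to(\sum_nnc_n)^{-1}>0$. Therefore $\cH=H^2_d$.
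\end{proof}

\section{Defining functions}\label{sec:defining}

Throughout this section, $\frac12<\alpha<1$ and $f:\bD\to\bB_N$ is a weak embedding for $\cD_\alpha$. We let $M\ge2$ be an integer and put $r=1-1/M$, so that $K(r,r)\asymp M^\alpha$. Constants do not depend on $M$. We first estimate derivatives of functions in $H^2_N$ at points of the disc, in all directions.

\begin{lem}\label{lem:schur}
Let $\cN$ be a set of $M$ equally spaced points on $r\bT$. Then the matrix
\[
\Gamma(a,b)=\frac{\rho(a)\rho(b)}{|1-\la f(a),f(b)\ra|^2}\qquad(a,b\in\cN)
\]
has norm $\lesssim1$ on $\ell^2(\cN)$.
\end{lem}

\begin{proof}
Let $\psi_a(z)=(1-r^2)^2/(1-\ol az)^2$. For $S\subset\cN$ and any choice of signs, let $\varphi=\sum_{a\in S}\pm\psi_a$. We claim that
\begin{equation}\label{eq:signs}
\|\varphi\|_{\Mult(\cD_\alpha)}^2\lesssim|S|^{1-\alpha}.
\end{equation}
Put $h=1/M$. Summing over $a$ gives $\|\varphi\|_\infty\lesssim1$ and
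\[
\|\varphi'(t\,\cdot)\|_{L^\infty(\bT)}\lesssim\frac h{(1-t+h)^2},\qquad\|\varphi'(t\,\cdot)\|_{L^1(\bT)}\lesssim\frac{|S|h^2}{(1-t+h)^2}\qquad(0<t<1).
\]
Recall that $\|g\|_{\cD_\alpha}^2\asymp|g(0)|^2+\int_\bD|g'|^2(1-|z|)^\alpha dA$, and that $\cD_\alpha\subset H^{2/\alpha}$ by the Sobolev embedding theorem on $\bT$. H\"older's inequality on each circle yields
\[
\int_\bD|\varphi'g|^2(1-|z|)^\alpha dA\lesssim\|g\|_{\cD_\alpha}^2(|S|h)^{1-\alpha}\int_0^1\frac{h^2(1-t)^\alpha}{(1-t+h)^4}\,dt\lesssim|S|^{1-\alpha}\|g\|_{\cD_\alpha}^2,
\]
and \eqref{eq:signs} follows.

The spaces $\cD_\alpha$ and $H^2_N\circ f$ have equivalent multiplier norms, and $\psi_a(a)=1$. If $g$ belongs to the unit ball of $H^2_N\circ f$, then averaging $\|\varphi g\|^2$ over the signs therefore gives
\[
\sum_{a\in S}\rho(a)|g(a)|^2\le\sum_{a\in S}\|\psi_ag\|^2_{H^2_N\circ f}\lesssim|S|^{1-\alpha}.
\]
So the $j$-th largest of the numbers $\rho(a)|g(a)|^2$ is $\lesssim j^{-\alpha}$. Fix $p$ with $1/\alpha<p<2$. Then $\sum_{a\in\cN}(\rho(a)|g(a)|^2)^p\lesssim1$. For $a\in\cN$ and $0<R\le2$, we apply this to the normalized kernel at $(1-R/2)f(a)$, composed with $f$, and obtain
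\[
\sum_{b\,:\,|1-\la f(a),f(b)\ra|\le R}\rho(b)^p\lesssim R^p.
\]
Since $|1-\la f(a),f(b)\ra|\ge\rho(a)/2$ and $p<2$, summation over dyadic $R$ shows that $\sum_b\Gamma(a,b)\rho(b)^{p-1}\lesssim\rho(a)^{p-1}$. The Schur test finishes the proof.
\end{proof}

For $w\in\bB_N$, $v\in\bC^N$ and a holomorphic function $h$, let
\[
|v|_w^2=\frac{|v|^2}{1-|w|^2}+\frac{|\la v,w\ra|^2}{(1-|w|^2)^2},\qquad|\widetilde\nabla h|(w)=\sup_{|v|_w\le1}|dh(w)v|.
\]
By the Schwarz-Pick lemma, $|\widetilde\nabla h|\le\|h\|_\infty$.

\begin{lem}\label{lem:gradient}
If $h\in H^2_N$, then
\[
\int_\bT\sqrt{\rho(r\omega)}\,|\widetilde\nabla h|(f(r\omega))\,d\omega=o(M^{-1/2})\qquad(M\to\infty).
\]
\end{lem}

\begin{proof}
Let $w=f(a)$, $w'=f(b)$, $\sigma=1-\la w,w'\ra$ and $|v|_w=|v'|_{w'}=1$. The inner product of the functionals $h\mapsto dh(w)v$ and $h\mapsto dh(w')v'$ on $H^2_N$ has modulus
\[
\Big|\frac{\la v,v'\ra}{\sigma^2}+\frac{2\la v,w'\ra\la w,v'\ra}{\sigma^3}\Big|.
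\]
We have $|v|\le\sqrt{\rho(a)}$ and $|\la v,w'\ra|\le\rho(a)+|v||w-w'|\lesssim\sqrt{\rho(a)|\sigma|}$, and similarly for $v'$. So the modulus is $\lesssim\sqrt{\rho(a)\rho(b)}/|\sigma|^2$. Lemma \ref{lem:schur} now implies that
\[
\sum_{a\in\cN}\rho(a)|\widetilde\nabla h|(f(a))^2\lesssim\|h\|^2.
\]
Averaging over rotations of $\cN$ and using the Cauchy-Schwarz inequality, we see that the integral in the statement is $\lesssim M^{-1/2}\|h\|$. It thus suffices to consider polynomials $h$. For these, $|\widetilde\nabla h|\circ f\lesssim\sqrt\rho$, so the integral is $O(M^{-\alpha})$ by Lemma \ref{lem:growth}.
\end{proof}

\begin{prop}\label{prop:lower}
In the setting of this section, $N(2\alpha-1)>1$.
\end{prop}

\begin{proof}
Write $f=(f_1,\ldots,f_N)$. Since $f(0)=0$, each $f_j/z$ is a multiplier of $\cD_\alpha$. Choose $G,F_j\in\cM_N$ with $G\circ f=z$ and $F_j\circ f=f_j/z$. The functions $h_j=w_j-GF_j$ vanish on $f(\bD)$, and $dh_j(0)=dw_j-F_j(0)\,dG(0)$. As $dG(0)\ne0$, we may renumber them so that the holomorphic function
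\[
\Delta=\det(dG,dh_1,\ldots,dh_{N-1})\circ f
\]
satisfies $\Delta(0)\ne0$.

Fix $z\in\bD$ and let $w=f(z)$. By (H3), an automorphism of $\bD$ vanishing at $z$ is of the form $H\circ f$ with $\|H\|_\infty\lesssim1$. Differentiating at $z$ gives $|f'(z)|_w\gtrsim(1-|z|)^{-1}$. Extend $f'(z)/|f'(z)|_w$ to a basis of $\bC^N$ which is orthonormal for $|\cdot|_w$. The determinant of this basis has modulus $\rho(z)^{(N+1)/2}$. Since $dG(w)f'(z)=1$ and $dh_j(w)f'(z)=0$, Hadamard's inequality yields
\[
|\Delta(z)|\rho(z)^{(N+1)/2}\lesssim(1-|z|)\prod_{j=1}^{N-1}|\widetilde\nabla h_j|(w).
\]
We multiply by $\rho(z)^{(N-1)/2}$ and take geometric means over $r\bT$. By subharmonicity of $\log|\Delta|$ and Lemma \ref{lem:growth},
\[
|\Delta(0)|M^{-N\alpha}\lesssim M^{-1}\prod_{j=1}^{N-1}\int_\bT\sqrt{\rho(r\omega)}\,|\widetilde\nabla h_j|(f(r\omega))\,d\omega.
\]
If $N=1$, this contradicts $\alpha<1$. If $N\ge2$, the right-hand side is $o(M^{-(N+1)/2})$ by Lemma \ref{lem:gradient}. Hence $N\alpha>(N+1)/2$.
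\end{proof}

\section{Lacunary discs}\label{sec:lacunary}

We turn to the construction of embeddings. Let $N=m+1\ge2$. For points $p=(u,b)$ and $\tilde p=(\tilde u,\tilde b)$ of $\bC\times\bC^m$, put
\[
\sigma(p,\tilde p)=u+\ol{\tilde u}-\la b,\tilde b\ra.
\]
Let $\Omega=\{p:\sigma(p,p)>0\}$ be the Siegel domain and let $\cS$ be the space on $\Omega$ with kernel $1/\sigma$. The Cayley transform $\mathcal C(u,b)=(1-u,\sqrt2\,b)/(1+u)$ maps $\Omega$ onto $\bB_N$, and
\begin{equation}\label{eq:cayley}
k_N(\mathcal Cp,\mathcal C\tilde p)=\frac{(1+u)\ol{(1+\tilde u)}}{2\sigma(p,\tilde p)}.
\end{equation}
For arbitrary $p,\tilde p$ and for $P=(U,B)\in\partial\Omega$, we have
\begin{align}
2\Re\sigma(p,\tilde p)&=\sigma(p,p)+\sigma(\tilde p,\tilde p)+|b-\tilde b|^2,\label{eq:real}\\
\sigma(p,\tilde p)&=\sigma(p,P)+\sigma(P,\tilde p)-\la b-B,\tilde b-B\ra.\label{eq:centre}
\end{align}
Hence $|b-\tilde b|^2\le2|\sigma(p,\tilde p)|$ on $\ol\Omega$, and $|\sigma|^{1/2}$ is a metric on $\partial\Omega$. We will use the convex sets
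\[
Q(P,\gamma)=\{p\in\bC^N:|\sigma(p,P)|\le\gamma,\ |b-B|^2\le\gamma\}.
\]
If $P,\tilde P\in\partial\Omega$ and $|\sigma(P,\tilde P)|\le\gamma$, then $Q(P,\gamma)\subset Q(\tilde P,6\gamma)$ by \eqref{eq:centre}.

Fix $0<\eta\le1$ and $\Lambda\ge1$. For an integer $q$, put
\[
\mu=1+q+\cdots+q^m,\qquad\delta=q^{-1-m/2-\eta},\qquad T=\sqrt q/\delta.
\]
In Sections \ref{sec:lacunary} to \ref{sec:restriction}, all constants depend only on $m,\eta,\Lambda$ unless a subscript indicates otherwise. We assume that $q$ exceeds a threshold which also depends only on $m,\eta,\Lambda$. Note that $\mu\le2q^m$ and $q^{2+\eta}\le T\le\delta^{-2}$.

A sequence of positive integers $(n_k)_{k\ge0}$ is \emph{admissible} if $n_0=1$, $n_1\ge\mu\delta^{-8}$, and
\[
\mu\mid n_k,\qquad\mu\delta^{-2}\le n_k/n_{k-1}\le q^\Lambda\qquad(k\ge1).
\]
Fix such a sequence, and define
\[
\gamma_k=\frac{\mu^k}{n_k}\quad(k\ge0),\qquad\ell_k=\frac{n_k}\mu,\quad\delta_k^2=\frac{\gamma_k}{\gamma_{k-1}}=\frac{n_{k-1}}{\ell_k}\quad(k\ge1).
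\]
Thus $q^{-\Lambda}\le\delta_k^2\le\delta^2$ and $\gamma_k\ell_k=\mu^{k-1}$. Let $b_0(z)=(z,0,\ldots,0)$ and $u_0=\frac12$. For $k\ge1$, let
\[
b_k(z)=\sqrt{\gamma_k}\,(z^{q\ell_k},z^{q^2\ell_k},\ldots,z^{q^m\ell_k}),\qquad u_k(z)=\frac m2\gamma_k+\la b_k(z),B_{k-1}(1/\ol z)\ra,
\]
where
\[
P_k=(U_k,B_k)=\sum_{j\le k}(u_j,b_j).
\]
Since $\ell_k>n_{k-1}$, each $P_k$ is a polynomial of degree at most $n_k$. On $\bT$, we have $2\Re U_k=|B_k|^2$, so $P_k(\bT)\subset\partial\Omega$. Moreover,
\begin{equation}\label{eq:step}
\sigma(P_k,P_{k-1})=\tfrac m2\gamma_k\quad\text{on }\bT.
\end{equation}
The coefficients of $(u_k,b_k)$ have $\ell^1$ norm $\lesssim\sqrt{\gamma_k}$, so $(P_k)$ converges uniformly on $\ol\bD$ to a map $P_\infty=(U_\infty,B_\infty)$. The function $\sigma(P_\infty,P_\infty)$ is superharmonic, is not harmonic, and vanishes on $\bT$. Hence $P_\infty(\bD)\subset\Omega$.

We write $P_k(\theta)$ for $P_k(e^{i\theta})$, also for complex angles, and similarly for other functions. In the next lemma, primes denote derivatives with respect to the angle. For real $\theta$ and $|y|\le\pi$, let
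\[
S_k=S_k(\theta,y)=\sigma(P_k(\theta),P_k(\theta+y)).
\]

\begin{lem}\label{lem:geometry}
There are constants $C>0$ and $0<c_0<1$ such that the following assertions hold for real $\theta$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item We have $|B_k'|\lesssim\sqrt{\gamma_k}\,n_k$, $|B_k''|\lesssim\sqrt{\gamma_k}\,n_k^2$ and
\[
S_k(\theta,y)=iv_k(\theta)y+O(\gamma_kn_k^2y^2),
\]
where $v_k(\theta)=\mu^k(1+O(\delta))$ is real. In particular, $|S_k|\ge\mu^k|y|/2$ if $|y|\le c_0/n_k$.
\item If $k<j\le\infty$, then $P_j(\theta)\in Q(P_k(\theta),C\gamma_{k+1})$. If $k\le j<\infty$ and $\vartheta\in\bC$ satisfies $|\vartheta-\theta|\le1/n_j$, then $P_k(\vartheta)\in Q(P_k(\theta),C\gamma_j)$.
\item If $j\le k\le\infty$ and $c_0/n_j\le|y|\le\pi$, then $|S_k(\theta,y)|\gtrsim q^{-2}\gamma_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The numbers $\sqrt{\gamma_k}\,n_k$ grow geometrically. This gives the bounds for $B_k'$ and $B_k''$, even in the strip $|\Im\vartheta|\le1/n_k$. Let $v_k=i(U_k'-\la B_k',B_k\ra)$. This trigonometric polynomial has degree at most $n_k$, and it is real because $2\Re U_k=|B_k|^2$. We have $v_0=1$ and
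\[
v_k-v_{k-1}=\mu^k-\mu^{k-1}-2\Im\la b_k,B_{k-1}'\ra=\mu^k-\mu^{k-1}+O(\delta\mu^{k-1}),
\]
so $v_k=\mu^k(1+O(\delta))$. By Bernstein's inequalities, $|v_k'|\lesssim\mu^kn_k=\gamma_kn_k^2$ on $\bR$, and $|v_k|\lesssim\mu^k$ in the strip. For real $\omega$,
\begin{equation}\label{eq:derivative}
\frac d{d\vartheta}\sigma(P_k(\vartheta),P_k(\omega))=-iv_k(\vartheta)+\la B_k'(\vartheta),B_k(\ol\vartheta)-B_k(\omega)\ra.
\end{equation}
Integrating from $\omega=\theta+y$ to $\theta$ gives the expansion of $S_k$.

(b) The first assertion follows from \eqref{eq:step} and the triangle inequality. For the second, note that $|B_k(\vartheta)-B_k(\theta)|\lesssim\sqrt{\gamma_k}\,n_k/n_j\le\sqrt{\gamma_j}$. By \eqref{eq:derivative}, $|\sigma(P_k(\vartheta),P_k(\theta))|\lesssim\mu^k/n_j\le\gamma_j$.

(c) Decreasing $j$, we may assume that $j=0$ or $|y|<c_0/n_{j-1}$. By (b), $|S_k|^{1/2}\ge|S_j|^{1/2}-O(\delta\sqrt{\gamma_j})$. Since $q\delta\to0$ as $q\to\infty$, it suffices to treat the case $k=j$. As $S_0=1-e^{-iy}$, we may assume that $j\ge1$.

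Let $Y=\ell_jy$, so that $|Y|\ge c_0/\mu$. By (a) and \eqref{eq:step},
\[
|S_j|^{1/2}\ge|S_{j-1}|^{1/2}-\sqrt{2m\gamma_j}\ge\big(\sqrt{|Y|/2}-\sqrt{2m}\big)\sqrt{\gamma_j},
\]
so we may also assume that $|Y|\lesssim1$. Then $D=B_{j-1}(\theta)-B_{j-1}(\theta+y)$ is $O(\delta\sqrt{\gamma_j})$. The definitions and (a) give
\begin{align*}
S_j&=S_{j-1}+\gamma_j\sum_{l=1}^m(1-e^{-iq^lY})+\la b_j(\theta),D\ra-\la D,b_j(\theta+y)\ra\\
&=\gamma_j\Big(iY+\sum_{l=1}^m(1-e^{-iq^lY})+O(\delta)\Big).
\end{align*}
Let $\varepsilon=1/(m+1)$ and suppose that $|S_j|\le\varepsilon^2q^{-2}\gamma_j$. Since $|B_j(\theta)-B_j(\theta+y)|^2\le2|S_j|$, we have $|1-e^{iq^lY}|\le2\varepsilon/q$ for $1\le l\le m$. The last display then shows that $|Y|\le\pi/q$. If $|q^{l-1}Y|\le\pi/q$, then $|q^lY|\le\pi$, and so $|q^lY|\le\frac\pi2|1-e^{iq^lY}|\le\pi/q$. By induction, $|q^mY|\le\pi/q$. This contradicts $|q^mY|\ge c_0/2$.
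\end{proof}

We will use these lower bounds in the following form.

\begin{cor}\label{cor:far}
Let $k\ge1$, $Y=\ell_ky$ and $Y_k=c_0\delta_k^{-2}$. If $|Y|\le Y_k$, then $|S_{k-1}|/\gamma_k\ge|Y|/2$. If $Y_k\le|Y|\le\pi\ell_k$, then
\[
|S_{k-1}|/\gamma_k\gtrsim q^{1+2\eta}\qquad\text{and}\qquad T\delta_k^2\,|S_{k-1}|/\gamma_k\gtrsim|Y|^{\eta/(2\Lambda)}.
\]
\end{cor}

\begin{proof}
The first assertion is part (a) of the lemma. In the second case, let $j\le k-1$ be minimal with $|y|\ge c_0/n_j$. Then $|Y|\le\pi q^{2\Lambda(k-j)}$. By part (c), $|S_{k-1}|/\gamma_k\gtrsim(q\delta)^{-2}\ge q^{1+2\eta}$ and
\[
T|S_{k-1}|/\gamma_{k-1}\gtrsim Tq^{-2}\delta^{-2(k-1-j)}\ge q^{\eta(k-j)}.\qedhere
\]
\end{proof}

\section{Approximate extension}\label{sec:extension}

Let $\cP_0$ be the span of the monomials $z^n$ with $n<T$. For $k\ge1$, let $\cP_k$ be the span of those with $Tn_{k-1}\le n<Tn_k$. We construct linear maps $E_k$ from $\cP_k$ into the entire functions on $\bC^N$ such that $E_kg$ is close to $g(\theta)$ near $P_k(\theta)$. The norm of $L^2(\bT)$ is denoted by $\|\cdot\|_2$.

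For $k=0$, let $b^{(1)}$ be the first coordinate of $b$ and put
\[
E_0g(u,b)=g(b^{(1)})\int_1^2e^{-t(u-1/2)}\,dt.
\]

Let $k\ge1$. We partition $(0,\infty)$ into intervals $J=[x_J,x_J+\lambda)$ of two kinds. To each of them, we attach a number $\tau$ and a multi-index $\beta=(\beta_1,\ldots,\beta_m)$.
\begin{itemize}
\item The \emph{low} intervals are $[\lambda,2\lambda)$, where $\lambda=2^{-j}q$ and $j\ge1$. Here $\tau=\lambda$ and $\beta=0$.
\item The \emph{high} intervals are $[qj,qj+q)$, where $j\ge1$. Write $j-1=j_0\mu+\sum_{l=1}^md_lq^{l-1}$ with integers $j_0\ge0$ and $0\le d_l<2q$. Put $\tau=q(j_0+1)$ and $\beta_l=qj_0+d_l$.
\end{itemize}
We keep only the intervals which meet $[T\delta_k^2,T\mu)$. For these,
\begin{equation}\label{eq:digits}
x_J=\tau+\sum_{l=1}^m\beta_lq^l,\qquad|\beta_l-\tau|\le\lambda,\qquad\tfrac12T\delta_k^2\le\lambda\le\min(\tau,q),\qquad\tau\le2T.
\end{equation}
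Taking all $k$ together, there occur $O(\log q)$ low intervals and at most $T\mu$ high ones. For $g\in\cP_k$, let $g_J$ be the sum of the terms $\widehat g(n)z^n$ with $n/\ell_k\in J$. Then $g=\sum_Jg_J$.

Fix a smooth real function $\chi$ which is supported in $[-\frac12,\frac32]$, equals $1$ on $[-\frac14,\frac54]$, and satisfies the Gevrey bounds $\|\chi^{(j)}\|_\infty\le C^{j+1}j!^2$. Let $\phi(s)=\int\chi(t)e^{-ts}\,dt$. Then $\phi$ and $\phi'$ are bounded for $|\Re s|\le1$, and repeated integration by parts shows that
\begin{equation}\label{eq:gevrey}
|\phi(s)|\lesssim e^{-c\sqrt{|s|}}\max_{-1/2\le t\le3/2}|e^{-ts}|\qquad(s\in\bC).
\end{equation}
For $\omega\in\bR$ and $p=(u,b)\in\bC^N$, put
\[
s=\frac{\sigma(p,P_{k-1}(\omega))}{\gamma_k}-\frac m2,\qquad\zeta=\frac{b-B_{k-1}(\omega)}{\sqrt{\gamma_k}},\qquad\Psi_{J,\omega}(p)=\lambda\,\zeta^\beta e^{-\tau s}\phi(\lambda s).
\]
We define
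\begin{equation}\label{eq:E}
E_kg=\sum_J\frac{\ell_k}{2\pi}\int_0^{2\pi}g_J(\omega)\,e^{-i(x_J-\tau)\ell_k\omega}\,\Psi_{J,\omega}\,d\omega.
\end{equation}
The integrands are periodic, as $x_J-\tau$ is an integer.

The bound $|\beta_l-\tau|\le q$ is responsible for the factor $q\delta$ in the next lemma. This factor will lead to the sharp value of $N$.

\begin{lem}\label{lem:approx}
Let $C_0$ be a constant, let $k\ge0$, and let $p:\bT\to\bC^N$ be continuous with $p(\theta)\in Q(P_k(\theta),C_0\gamma_{k+1})$ for all $\theta$. Then
\[
\|E_kg\circ p-g\|_2\lesssim q\delta(\log q)^4\|g\|_2\qquad(g\in\cP_k).
\]
\end{lem}

\begin{proof}
Write $p(\theta)=(u,b)$. If $k=0$, then $|b^{(1)}-e^{i\theta}|$ and $|u-\frac12|$ are $\lesssim\sqrt{\gamma_1}\le\delta^4$. Since $g$ has degree less than $T\le\delta^{-2}$, the error is pointwise $\lesssim T^{3/2}\delta^4\|g\|_2\le\delta\|g\|_2$.

Let $k\ge1$. In \eqref{eq:E}, we substitute $\omega=\theta+y$ and $Y=\ell_ky$. Write $\zeta_l=e^{iq^l\ell_k\theta}(1+X_l)$. Then $X=X^{(1)}+X^{(2)}$, where
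\[
X_l^{(1)}=e^{-iq^l\ell_k\theta}\,\frac{(b-B_k(\theta))_l}{\sqrt{\gamma_k}},\qquad X_l^{(2)}=e^{-iq^l\ell_k\theta}\,\frac{(B_{k-1}(\theta)-B_{k-1}(\theta+y))_l}{\sqrt{\gamma_k}}.
\]
By hypothesis, $|X^{(1)}|\lesssim\delta$. By Lemma \ref{lem:geometry} (a), $|X^{(2)}|\lesssim\delta|Y|$ and $X^{(2)}=\xi(\theta)Y+O(\delta^3Y^2)$, where $|\xi(\theta)|\lesssim\delta$. We apply \eqref{eq:centre} with $P=P_{k-1}(\theta)$ and then with $P=P_k(\theta)$. Together with \eqref{eq:step}, this gives
\begin{equation}\label{eq:s}
s=\frac{S_{k-1}(\theta,y)}{\gamma_k}+\sum_{l=1}^m\Big(X_l^{(1)}+(1+X_l^{(1)})\ol{X_l^{(2)}}\Big)+O(\delta^2).
\end{equation}
Here $S_{k-1}/\gamma_k=i\mu^{1-k}v_{k-1}(\theta)Y+O(\delta_k^2Y^2)$. Consequently,
\begin{equation}\label{eq:s1}
s=iY+O(\delta+\delta|Y|+\delta_k^2Y^2),
\end{equation}
and for $|Y|\le1$,
\begin{equation}\label{eq:s2}
s-iY-\sum_{l=1}^m\log(1+X_l)=i\kappa(\theta)Y+O(\delta^2),
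\end{equation}
where $\kappa=\mu^{1-k}v_{k-1}-1-2\Im\sum_l\xi_l$ is real and $|\kappa|\lesssim\delta$.

Define
\[
W_J=\lambda(1+X)^\beta e^{-\tau(s-iY)}\phi(\lambda s),\qquad W_J^0=\lambda e^{-i\tau\kappa Y}\phi(i\lambda Y),
\]
where $W_J$ is understood to be $0$ for $|Y|>\pi\ell_k$. By \eqref{eq:digits},
\[
E_kg(p(\theta))=\frac1{2\pi}\sum_J\int_\bR g_J(\theta+y)e^{-ix_JY}W_J\,dY.
\]
If $W_J$ is replaced with $W_J^0$, then by Fourier inversion, each term $\widehat g(n)e^{in\theta}$ of $g_J$ is multiplied by $\chi((n/\ell_k-x_J-\tau\kappa)/\lambda)$. This factor equals $1$, because $|\tau\kappa|/\lambda\lesssim\delta+T\delta/q$ is small. Thus
\begin{equation}\label{eq:error}
E_kg(p(\theta))-g(\theta)=\frac1{2\pi}\sum_J\int_\bR g_J(\theta+y)e^{-ix_JY}(W_J-W_J^0)\,dY.
\end{equation}
Let $L=(\log q)^3$, and note that $L/\lambda\le Y_k\le\pi\ell_k$. We split \eqref{eq:error} into three parts and use Minkowski's inequality in $Y$ for each of them.

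\emph{The range $|Y|>L/\lambda$.} Since $|\sigma(p,p)|\lesssim\gamma_{k+1}$, Equation \eqref{eq:real} gives $2\Re s=\sum_l(|\zeta_l|^2-1)+O(\delta^2)$. Let $\tau-\lambda/2\le t\le\tau+3\lambda/2$. Then $t\ge\lambda/2$, $|\beta_l-t|\le3\lambda$ and $t\delta^2\lesssim1$. The elementary inequality
\[
\beta_l\log x-t(x-1)\le\min\big((\beta_l-t)^2/t,\ (\beta_l-t)(x-1)\big)\qquad(x>0)
\]
therefore shows that $|\zeta^\beta e^{-ts}|\lesssim\exp(C\lambda\min(1,|X|))$. By \eqref{eq:gevrey},
\[
|W_J|\lesssim\lambda\exp\big(C\lambda\min(1,|X|)-c\sqrt{\lambda|s|}\big).
\]
If $|Y|\le Y_k$, then $|s|\ge|Y|/3-C\delta$ by \eqref{eq:s} and Corollary \ref{cor:far}. Moreover, $\lambda\min(1,|X|)\lesssim1+\sqrt{q\delta}\sqrt{\lambda|Y|}$. Hence $|W_J|\lesssim\lambda e^{-c\sqrt{\lambda|Y|}}$, with a smaller $c$. The same bound holds for $W_J^0$ and all $Y$.

If $Y_k\le|Y|\le\pi\ell_k$, we use $|X^{(2)}|^2\le2|S_{k-1}|/\gamma_k$ in \eqref{eq:s} to see that $|s|\gtrsim|S_{k-1}|/\gamma_k\gtrsim q^{1+2\eta}$. Thus $\lambda\lesssim q^{-\eta}\sqrt{\lambda|s|}$. Since $\lambda\ge T\delta_k^2/2$, Corollary \ref{cor:far} gives $|W_J|\lesssim q\exp(-c|Y|^{\eta/(4\Lambda)})$.

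As $Y_k\ge q$, the integrals of these bounds over the respective parts of the range $|Y|>L/\lambda$ decay faster than any power of $q$. The number of intervals $J$ is at most a power of $q$, so the total contribution of this range has norm at most $\delta\|g\|_2$.

\emph{Low intervals and $|Y|\le L/\lambda$.} By \eqref{eq:s1} and \eqref{eq:digits},
\[
\lambda|s-iY|\lesssim q\delta+L\delta+L^2/T\lesssim q\delta,
\]
and $|\tau\kappa Y|\lesssim L\delta\le q\delta$. Hence $|W_J-W_J^0|\lesssim\lambda q\delta$. The $O(\log q)$ low intervals therefore contribute $\lesssim q\delta L\log q\,\|g\|_2$.

\emph{High intervals and $|Y|\le L/q$.} Here we use the orthogonality of the $g_J$. Define $w\in\bC^{m+1}$ and $c_J\in[-1,1]^{m+1}$ by
\begin{align*}
w_0&=-2T\Big(s-iY-\sum_l\log(1+X_l)\Big),&w_l&=q\log(1+X_l),\\
c_{J,0}&=\tau/(2T),&c_{J,l}&=(\beta_l-\tau)/q,
\end{align*}
where $1\le l\le m$, and let $\tilde w=(-2iT\kappa Y,0,\ldots,0)$. Then
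\[
W_J=qe^{c_J\cdot w}\phi(qs),\qquad W_J^0=qe^{c_J\cdot\tilde w}\phi(iqY).
\]
We have $|\tilde w|\lesssim L/\sqrt q\le1$. By \eqref{eq:s1} and \eqref{eq:s2}, both $|w-\tilde w|$ and $|\phi(qs)-\phi(iqY)|$ are $\lesssim q\delta$. Expanding the exponentials over multi-indices $\nu$ gives
\[
W_J-W_J^0=q\sum_\nu\frac{c_J^\nu}{\nu!}\big(w^\nu\phi(qs)-\tilde w^\nu\phi(iqY)\big).
\]
The last bracket does not depend on $J$, and its modulus is at most $C^{|\nu|+1}q\delta$. For fixed $Y$,
\[
\Big\|\sum_Jc_J^\nu e^{-ix_JY}g_J(\cdot+y)\Big\|_2\le\|g\|_2.
\]
So the integrand in \eqref{eq:error}, summed over the high intervals, has norm $\lesssim q^2\delta\|g\|_2$. Integration over $|Y|\le L/q$ gives a contribution $\lesssim q\delta L\|g\|_2$.
\end{proof}

The norm of the extension may depend on $q$ in an arbitrary way, but it has to be controlled uniformly in $k$.

\begin{lem}\label{lem:bounded}
For finitely many $g_k\in\cP_k$,
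\[
\Big\|\sum_kE_kg_k\Big\|_{\cS}^2\lesssim_q\sum_k\mu^k\|g_k\|_2^2.
\]
\end{lem}

\begin{proof}
We use the Paley-Wiener representation of $\cS$ (cf.\ \cite{ACMPS21}). Let $\mathcal F_t$ be the Fock space on $\bC^m$ with kernel $e^{t\la b,\tilde b\ra}$. Since $1/\sigma=\int_0^\infty e^{-t\sigma}dt$, the Cauchy-Schwarz inequality shows that a function $G(u,b)=\int_0^\infty e^{-tu}F_t(b)\,dt$ satisfies
\[
\|G\|^2_\cS\le\int_0^\infty\|F_t\|_{\mathcal F_t}^2\,dt.
\]
The function $E_0g$ has such a representation with $t\in[1,2]$, and $\cP_0$ is finite dimensional.

Let $k\ge1$, $P=(U,B)=P_{k-1}(\omega)$ and $\chi_J(t)=\chi((t-\tau)/\lambda)e^{tm/2}$. Then $\Psi_{J,\omega}$ is represented by
\[
F_t^\omega(b)=\gamma_k^{1-|\beta|/2}\chi_J(\gamma_kt)(b-B)^\beta e^{-t\ol U+t\la b,B\ra}.
\]
This vanishes unless $T/(4\gamma_{k-1})\le t\le6T/\gamma_k$, so each $t$ is used by at most two values of $k$. Only finitely many intervals $J$ occur altogether. It therefore suffices to bound $\int\|F_t\|^2dt$ for a single summand of \eqref{eq:E}.

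Let $\tilde P=(\tilde U,\tilde B)=P_{k-1}(\tilde\omega)$ and $D=\tilde B-B$. By the reproducing property, the inner product in $\mathcal F_t$ of $e^{\la b-B,v\ra-t\ol U+t\la b,B\ra}$ with the analogous function for $\tilde P$ and $\tilde v$ equals
\[
e^{-t\sigma(\tilde P,P)}\exp\big(\la D,v\ra-\la\tilde v,D\ra+\la\tilde v,v\ra/t\big).
\]
Comparing coefficients, we find a polynomial $\Pi_\beta$, depending only on $\beta$, such that
\[
\int\la F_t^\omega,F_t^{\tilde\omega}\ra\,dt=\gamma_k\int\frac{\chi_J(t)^2}{t^{|\beta|}}\,\Pi_\beta\Big(\frac{t|D_1|^2}{\gamma_k},\ldots,\frac{t|D_m|^2}{\gamma_k}\Big)e^{-t\sigma(\tilde P,P)/\gamma_k}\,dt.
\]
Since $2\Re\sigma(\tilde P,P)=|D|^2$, integration by parts shows that the modulus of this integral is $\lesssim_{q,M}\gamma_k(1+|\sigma(\tilde P,P)|/\gamma_k)^{-M}$ for every $M$. For large $M$, the integral of this bound with respect to $\tilde\omega$ is $\lesssim_q\gamma_k/\ell_k$, by Corollary \ref{cor:far} and the inequality $T\delta_k^2\le1$. The Schur test now gives $\int\|F_t\|^2dt\lesssim_q\gamma_k\ell_k\|g_J\|_2^2=\mu^{k-1}\|g_J\|_2^2$.
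\end{proof}

\section{Restrictions to lacunary discs}\label{sec:restriction}

To the admissible sequence $(n_k)$, we associate the log-convex sequence
\begin{equation}\label{eq:a}
a_n=\sum_{k=0}^\infty\mu^{-k}e^{-2n/n_k}.
\end{equation}
Since $n_{k-1}/n_{k-j}\ge\mu^{j-1}$, we have
\[
\mu^ka_n\le2+\sum_{j\ge1}\mu^j\exp(-2\mu^{j-1}n/n_{k-1})\qquad(k\ge1).
\]
It follows that
\begin{equation}\label{eq:asize}
a_n\asymp_q\mu^{-k}\ \text{ if }n_{k-1}\le n\le n_k,\qquad a_n\lesssim\mu^{-k}\ \text{ if }n\ge Tn_{k-1}.
\end{equation}
The constant in the second estimate does not depend on $q$. Moreover, $\sum_n a_n=\infty$, and (H1) applies to $\ba/a_0$.

Let $R_k=e^{1/n_k}$ and $\|F\|_{(k)}=\|F(R_k\,\cdot)\|_2$. If $F_k$ is holomorphic near $R_k\ol\bD$ for each $k$, then the Cauchy-Schwarz inequality, applied to each Taylor coefficient, gives
\begin{equation}\label{eq:sum}
\Big\|\sum_kF_k\Big\|^2_{\cH(\ba)}\le\sum_k\mu^k\|F_k\|_{(k)}^2.
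\end{equation}

\begin{lem}\label{lem:into}
Composition with $P_\infty$ maps $\cS$ boundedly into $\cH(\ba)$.
\end{lem}

\begin{proof}
In this proof, constants may depend on $q$, so $\gamma_{j-1}\asymp\gamma_j$. By Lemma \ref{lem:geometry} (b), there is a constant $C_1$ such that $p_j=P_j+(C_1\gamma_j,0)$ satisfies $\sigma(p_j,p_j)\ge\gamma_j$ on $R_j\bT$. By superharmonicity, this holds on $R_j\ol\bD$. For $G\in\cS$, let $F_0=G\circ p_0$ and $F_j=G\circ p_j-G\circ p_{j-1}$. Then $G\circ P_\infty=\sum_jF_j$ on $\bD$, and $\|F_0\|_{(0)}\le\|G\|$. By \eqref{eq:sum}, it suffices to prove that
\begin{equation}\label{eq:bessel}
\sum_{j\ge1}\mu^j\|F_j\|_{(j)}^2\lesssim\|G\|^2.
\end{equation}

The functional $L_{j,\theta}:G\mapsto F_j(R_je^{i\theta})$ is the difference of the evaluations at two points of the convex set
\[
Q_j(\theta)=\{p\in Q(P_\infty(\theta),C\gamma_j):\sigma(p,p)\ge\gamma_j\}.
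\]
Let $j\le k$, and let $p\in Q_j(\theta)$ and $\tilde p\in Q_k(\theta+y)$ run through the corresponding segments, parametrized by $[0,1]$. We have $\Re\sigma(p,\tilde p)\ge\gamma_j/2$, and \eqref{eq:centre} gives $\sigma(p,\tilde p)=S_\infty+O(\gamma_j+\sqrt{\gamma_j|S_\infty|})$. Thus $|\sigma(p,\tilde p)|\asymp\gamma_j+|S_\infty|$. Again by \eqref{eq:centre}, the derivatives of $\sigma=\sigma(p,\tilde p)$ along the two segments are $O(\sqrt{\gamma_j|\sigma|})$ and $O(\sqrt{\gamma_k|\sigma|})$, and the mixed derivative is $O(\sqrt{\gamma_j\gamma_k})$. Integrating the mixed derivative of $1/\sigma$, we obtain
\[
|\la L_{j,\theta},L_{k,\theta+y}\ra|\lesssim\frac{\sqrt{\gamma_j\gamma_k}}{(\gamma_j+|S_\infty(\theta,y)|)^2}.
\]
The ratio of consecutive terms of the sequence $(\mu^k\gamma_k)$ is at most $\mu\delta^2\le\frac14$. Hence Lemma \ref{lem:geometry} (c) yields
\[
\int_{-\pi}^\pi\frac{dy}{(\gamma_j+|S_\infty(\theta,y)|)^2}\lesssim\sum_{l\le j}\frac1{n_l\gamma_l^2}=\sum_{l\le j}\frac1{\mu^l\gamma_l}\lesssim\frac1{\mu^j\gamma_j}.
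\]
Therefore, the integral of $\mu^{(j+k)/2}|\la L_{j,\theta},L_{k,\omega}\ra|$ with respect to either angle is $\lesssim2^{-|j-k|}$. The Schur test gives \eqref{eq:bessel}.
\end{proof}

\begin{lem}\label{lem:onto}
Composition with $P_\infty$ maps $\cS$ onto $\cH(\ba)$.
\end{lem}

\begin{proof}
Write a polynomial as $g=\sum_kg_k$ with $g_k\in\cP_k$. Let $G_k=E_kg_k$ and $Eg=\sum_kG_k$. By \eqref{eq:asize},
\begin{equation}\label{eq:blocks}
\sum_k\mu^k\|g_k\|_2^2\lesssim\|g\|^2_{\cH(\ba)}.
\end{equation}
So $E$ extends to a bounded operator from $\cH(\ba)$ into $\cS$ by Lemma \ref{lem:bounded}. We have $G_k\circ P_\infty-g_k=\sum_{j>k}D_{k,j}$, where
\[
D_{k,k+1}=G_k\circ P_{k+1}-g_k,\qquad D_{k,j}=G_k\circ P_j-G_k\circ P_{j-1}\quad(j\ge k+2).
\]
Let $\varepsilon=q\delta(\log q)^4$. We claim that
\begin{equation}\label{eq:D}
\|D_{k,j}\|_{(j)}\lesssim\varepsilon\,\delta^{j-k-1}\|g_k\|_2.
\end{equation}

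Let $p(\theta)=P_j(R_je^{i\theta})$. If $j=k+1$, then Lemma \ref{lem:approx} applies to $p$, by Lemma \ref{lem:geometry} (b). In addition,
\[
\|g_k(R_{k+1}\,\cdot)-g_k\|_2\lesssim\frac{Tn_k}{n_{k+1}}\|g_k\|_2\le q\delta\|g_k\|_2,
\]
so \eqref{eq:D} holds. If $j\ge k+2$, let $\tilde p(\theta)=P_{j-1}(R_je^{i\theta})$. Both $p(\theta)$ and $\tilde p(\theta)$ belong to $Q(P_j(\theta),C\gamma_j)$. For complex $w$ with $|w|\le\delta^{-(j-k-1)}$, we have $|w|^2\gamma_j\le\gamma_{k+1}$. Since $\sigma$ is affine in its first argument,
\[
\tilde p(\theta)+w(p(\theta)-\tilde p(\theta))\in Q(P_j(\theta),9C\gamma_{k+1})\subset Q(P_k(\theta),C_0\gamma_{k+1}).
\]
By Lemma \ref{lem:approx}, the $L^2$-valued holomorphic function
\[
w\mapsto G_k\circ(\tilde p+w(p-\tilde p))-G_k\circ\tilde p
\]
has norm $\lesssim\varepsilon\|g_k\|_2$ on this disc. It vanishes at $0$, so the Schwarz lemma at $w=1$ proves \eqref{eq:D}.

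Combining \eqref{eq:sum}, \eqref{eq:blocks} and \eqref{eq:D}, we obtain
\[
\|Eg\circ P_\infty-g\|_{\cH(\ba)}\le\sum_{l\ge1}\Big(\sum_k\mu^{k+l}\|D_{k,k+l}\|^2_{(k+l)}\Big)^{1/2}\lesssim\varepsilon\sqrt\mu\,\|g\|_{\cH(\ba)}.
\]
The implied constant does not depend on $q$, and $\varepsilon\sqrt\mu\le2q^{-\eta}(\log q)^4$. For large $q$, the operator $g\mapsto Eg\circ P_\infty$ on $\cH(\ba)$ is thus within distance $\frac12$ of the identity, and hence invertible.
\end{proof}

We now return to the ball. By a \emph{Jordan disc} in $\bB_N$, we mean a continuous injection $f:\ol\bD\to\ol{\bB_N}$ which is holomorphic with non-vanishing derivative on $\bD$, maps $\bT$ into the sphere, and maps $\bD$ onto a variety in $\bB_N$.

\begin{prop}\label{prop:disc}
Let $(n_k)$ be admissible and let $\ba$ be given by \eqref{eq:a}. Then $f=\mathcal C\circ P_\infty$ is a Jordan disc in $\bB_N$, and $H^2_N\circ f=\cH(\ba)$.
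\end{prop}

\begin{proof}
By \eqref{eq:cayley} and the last two lemmas, $H^2_N\circ f=(1+U_\infty)\cH(\ba)$. By (H2), the multiplier norm of $u_k$ is $\lesssim_q\sqrt{\mu^k\gamma_k}$, so $U_\infty\in A(\cH(\ba))$. Since $\Re U_\infty\ge0$ on $\ol\bD$, (H2) also shows that $1+U_\infty$ is an invertible multiplier. Thus $H^2_N\circ f=\cH(\ba)$.

In particular, $z=G\circ f$ for a holomorphic function $G$, so $f$ is an injective immersion on $\bD$. It maps $\bT$ into the sphere, and it is injective there by Lemma \ref{lem:geometry} (c). Finally, $f(\bD)$ is a variety by (H5).
\end{proof}

\section{Embedding and isomorphism results}\label{sec:results}

We begin with a description of a class of weights that the construction reaches.

\begin{thm}\label{thm:realization}
Let $N\ge2$ and $0<p_0\le p_1<\frac{N-1}{2N}$. Let $\ba'$ be a positive sequence such that
\[
C^{-1}(j/n)^{p_0}\le a_n'/a_j'\le C(j/n)^{p_1}\qquad(1\le n\le j)
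\]
for some $C$. Then there is a Jordan disc $f$ in $\bB_N$ with $H^2_N\circ f=\cH(\ba')$. In particular, composition with $f$ is an isomorphism from $\cM_{f(\bD)}$ onto $\Mult(\cH(\ba'))$, and it is implemented by a similarity.
\end{thm}

\begin{proof}
Let $m=N-1$. Choose $0<\eta\le1$ with $m/p_1>2m+2+2\eta$, let $\Lambda=m/p_0+5m+17$, and let $q$ be large. Put $n_0=1$ and $n_1=\mu\lceil\delta^{-8}\rceil$. For $k\ge2$, let $n_k$ be the least multiple of $\mu$ with $n_k\ge n_1$ and $a'_{n_k}\le\mu^{1-k}a'_{n_1}$. Minimality and the inequality $n_k\le2(n_k-\mu)$ show that $a'_{n_k}\ge\mu^{1-k}a'_{n_1}/(2C)$. Hence
\[
\mu^{1/p_1}\lesssim n_k/n_{k-1}\lesssim\mu^{1/p_0}\qquad(k\ge2),
\]
with constants independent of $q$. Since $\mu\delta^{-2}\le2q^{2m+2+2\eta}$, the sequence $(n_k)$ is admissible for large $q$. By \eqref{eq:asize}, the associated sequence $\ba$ is comparable to $\ba'$. So Proposition \ref{prop:disc} applies.
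\end{proof}

For the weighted Dirichlet spaces, the exponent $\frac{N-1}{2N}$ matches the lower bound of Section \ref{sec:defining}.

\begin{thm}\label{thm:formula}
Let $\alpha<1$ and let $N\ge1$ be an integer. Then the following are equivalent:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\Mult(\cD_\alpha)$ is algebraically isomorphic to $\cM_V$ for a variety $V\subset\bB_N$.
\item There is a map $f:\bD\to\bB_N$ with $\cM_N\circ f=\Mult(\cD_\alpha)$.
\item There is a Jordan disc $f$ in $\bB_N$ with $H^2_N\circ f=\cD_\alpha$.
\item $N(2\alpha-1)>1$.
\end{enumerate}
Thus the least possible $N$ is $\lfloor\frac1{2\alpha-1}\rfloor+1$ if $\frac12<\alpha<1$, and no finite $N$ suffices if $\alpha\le\frac12$.
\end{thm}

\begin{proof}
In (ii), we may assume that $f(0)=0$, so (i) and (ii) are equivalent by Lemma \ref{lem:weak}. They imply (iv) by Proposition \ref{prop:infinite} (a) and Proposition \ref{prop:lower}. If (iv) holds, then $N\ge2$ and $0<1-\alpha<\frac{N-1}{2N}$, so Theorem \ref{thm:realization} gives (iii). Finally, (iii) implies (ii) by the Pick property.
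\end{proof}

In higher dimensions, the conclusion of \cite[Corollary 11.9]{H17} persists when isometric realizations are replaced with algebraic ones. No regularity of the coefficients $a_n$ is needed.

\begin{thm}\label{thm:higher}
Let $\cH$ be a unitarily invariant complete NP-space and let $\dim V(I)\ge2$. Then the following are equivalent:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\Mult(\cH_I)$ is algebraically isomorphic to $\cM_V$ for a variety $V$ in a finite dimensional ball.
\item $\cH=H^2_d$ as vector spaces.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lem:weak} and Proposition \ref{prop:infinite} (b) show that (i) implies (ii). For the converse, take $V=V(I)\cap\bB_d$.
\end{proof}

We now come to the isomorphism problem. Let $\mathcal X$ be the compact space $\prod_{j\ge1}\{0,\ldots,j-1\}$.

\begin{thm}\label{thm:wild}
There are Jordan discs $f_x$ in $\bB_2$, depending continuously on $x\in\mathcal X$ in the supremum norm, such that the varieties $V_x=f_x(\bD)$ have the following properties.
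\begin{enumerate}[label=\normalfont(\alph*)]
\item For all $x,x'\in\mathcal X$, the map $f_{x'}\circ f_x^{-1}:V_x\to V_{x'}$ is a multiplier biholomorphism, and it is bi-Lipschitz in the pseudohyperbolic metric.
\item The algebras $\cM_{V_x}$ and $\cM_{V_{x'}}$ are algebraically isomorphic if and only if $\sup_j|x_j-x_j'|<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $m=\eta=1$ and $\Lambda=43$, and fix a large $q$. Given $x$, define a sequence $(e_k)_{k\ge1}$ by concatenating blocks. The $j$-th block consists of $x_j$ twos, followed by $j$ ones and then $j-x_j$ twos. Since $\mu\delta^{-8}=\mu q^{20}\le\mu^{21}$, the sequence
\[
n_k=\mu^{21(e_1+\cdots+e_k)}
\]
is admissible. Let $f_x$ and $\ba^x$ be given by Proposition \ref{prop:disc}. Each $P_k$ depends on finitely many coordinates of $x$, and $P_k\to P_\infty$ uniformly in $x$. Hence $x\mapsto f_x$ is continuous.

(b) By (H1), the two algebras are isomorphic if and only if $a_n^x\asymp a_n^{x'}$. By \eqref{eq:asize}, this means that the counting functions of the two sequences $(n_k)$ differ by a bounded amount. As $e_k\in\{1,2\}$, it is equivalent to say that the partial sums of the two sequences $(e_k)$ differ by a bounded amount. These sums agree at the end of each block, and their largest difference within the $j$-th block is $|x_j-x_j'|$.

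(a) Let $\ba=\ba^x$. By \eqref{eq:asize}, $a_n\le a_j\lesssim a_n\big(\frac{n+1}{j+1}\big)^{1/21}$ for $j\le n$. Hence
\[
\sum_{j=0}^n(n-j+1)^{-1/2}(j+1)^{-1/2}a_j\asymp a_n.
\]
So $\cH(\ba)$ has an equivalent norm whose kernel is the product of $(1-z\ol w)^{-1/2}$ and a positive kernel. By the Schur product theorem,
\begin{equation}\label{eq:inclusion}
\Mult(\cD_{1/2})\subset\Mult(\cH(\ba^x))=\cM_2\circ f_x.
\end{equation}
For each of our sequences $(n_k)$, we have $\sum_k\sqrt{\gamma_k}\,n_k^{1/4}<\infty$. It follows from (H2) that the coordinates of $P_\infty$, and then those of $\mathcal C\circ P_\infty$, belong to $A(\cD_{1/2})$. By \eqref{eq:inclusion}, the coordinates of $f_{x'}\circ f_x^{-1}$ belong to $\cM_{V_x}$. Interchanging $x$ and $x'$, we see that this map is a multiplier biholomorphism.

By (H3) and \eqref{eq:inclusion}, every automorphism of $\bD$ is of the form $G\circ f_x$ with $\|G\|_\infty\le C$. The Schwarz-Pick lemma therefore shows that the pseudohyperbolic distances satisfy
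\[
C^{-1}d_\bD(z,w)\le d_{\bB_2}(f_x(z),f_x(w))\le d_\bD(z,w)\qquad(z,w\in\bD).
\]
The same holds for $x'$, so $f_{x'}\circ f_x^{-1}$ is bi-Lipschitz.
\end{proof}

In particular, a continuum of mutually multiplier biholomorphic irreducible varieties in $\bB_2$ have pairwise non-isomorphic multiplier algebras. The last result shows that a large class of other invariants must fail as well. As in \cite{HL18}, we equip the set of varieties with the Effros Borel structure. An equivalence relation $E$ is \emph{Borel reducible} to $F$ if there is a Borel map $\varphi$ such that $x\mathrel{E}x'$ if and only if $\varphi(x)\mathrel{F}\varphi(x')$.

\begin{cor}\label{cor:wild}
Every $K_\sigma$ equivalence relation on a Polish space is Borel reducible to the relation $\cM_V\cong\cM_W$ on the varieties in $\bB_2$, by a map whose values are among the discs $V_x$. Consequently, this relation is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group on a standard Borel space.
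\end{cor}

\begin{proof}
The map $x\mapsto V_x$ is Borel, since $\{x:V_x\cap O\ne\emptyset\}$ is open for every open set $O$. Rosendal \cite{Ros05} proved that every $K_\sigma$ equivalence relation is Borel reducible to the relation $\sup_j|x_j-x_j'|<\infty$ on $\mathcal X$. The first assertion thus follows from Theorem \ref{thm:wild}. It applies in particular to the relation $E_1$ of eventual equality of sequences in the Cantor set. By a theorem of Kechris and Louveau \cite{KL97}, $E_1$ is not Borel reducible to any such orbit equivalence relation.
\end{proof}

\begin{rem}
For a general sequence $\ba$ in dimension one, Theorem \ref{thm:realization} provides only a sufficient condition for a realization in $\bB_N$. We have not determined the least $N$ for all such sequences.
\end{rem}

\end{document}
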